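# Short proofs for the $p$-elastic obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua, Müller, Okabe and Yoshizawa proved two main theorems on the obstacle problem for $p$-elastic graphs. One gives the optimal regularity of critical points. The other gives the sharp existence threshold for symmetric cone obstacles, with uniqueness among symmetric graphs. We give short, independent proofs of both. The first is read off from a Green function formula. The second follows from Hölder's inequality and the sign of one derivative, with no compactness argument, Euler–Lagrange equation or regularity theory. The method also shows that the symmetric minimizer is the unique minimizer among all graphs.

## 1. Introduction

### The two theorems

Fix $1<p<\infty$ and put $b=1-1/p$. Let
$$V=W^{2,p}(0,1)\cap W^{1,p}_0(0,1)\subset C^1([0,1]).$$
An *obstacle* is a function $\psi\in C([0,1])$ with $\psi(0),\psi(1)<0<\max\psi$. Set
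$$M(\psi)=\{u\in V:u\ge\psi\},\qquad M_{\rm sym}(\psi)=\{u\in M(\psi):u(x)=u(1-x)\}.$$
A *symmetric cone of height $h$* is an obstacle that is affine on $[0,\frac12]$ and satisfies $\psi(x)=\psi(1-x)$ and $\psi(\frac12)=h$.

Let $G\in C^\infty(\mathbb R)$ with $g=G'>0$, and consider the energy $\int_0^1|(G(u'))'|^p\,dx$. As in [3], call $u\in M(\psi)$ a *critical point* if there is a nonnegative Radon measure $\mu$, supported in $\{u=\psi\}$, such that
$$-\int_0^1 w\,\big(g(u')\eta'\big)'\,dx=\int\eta\,d\mu\qquad\text{for all }\eta\in V. \tag{1}$$
Here $w=-p\,g(u')^{p-1}|u''|^{p-2}u''$ is Euler's substitution. In [3] it is also assumed that $G$ is odd and that $zg(z)$ is integrable. We do not need these assumptions.

**Theorem A** ([3]). *Every critical point $u$ belongs to $C^2([0,1])$, with $u''<0$ in $(0,1)$ and $u''(0)=u''(1)=0$. Moreover:*

1. *If $p\le2$, then $u\in W^{3,\infty}(0,1)$ and $u'''\in BV(0,1)$, but in general $u\notin C^3(0,1)$.*
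2. *If $p>2$, then $u\in W^{3,q}(0,1)$ for $1\le q<\frac{p-1}{p-2}$, but not for $q=\frac{p-1}{p-2}$.*

The choice $g(z)=(1+z^2)^{-\frac32+\frac1{2p}}$ gives the $p$-elastic energy
$$E(u)=\int|\kappa|^p\,ds.$$
Here $s$ is arclength on the graph of $u$, $\theta=\arctan u'$ is the tangent angle, and $\kappa=d\theta/ds$ is the curvature. Define
$$S(\alpha)=\int_0^\alpha\sin^b z\,dz\quad(0\le\alpha\le\pi),\qquad c_p=2S(\tfrac\pi2)=\mathrm B\big(\tfrac12,1-\tfrac1{2p}\big),\qquad h_*=\frac1{b\,c_p}.$$

**Theorem B** ([3]). *Let $\psi$ be a symmetric cone of height $h$.*

1. *If $h<h_*$, then $E$ has a unique minimizer in $M_{\rm sym}(\psi)$.*
2. *If $h\ge h_*$, then $E$ has no minimizer in $M(\psi)$.*

### Previous work

For $p=2$, Dall'Acqua and Deckelnick [2] proved existence and regularity results for minimizers, and Müller [5] proved nonexistence for high cones. Theorem B for $p=2$ is due independently to Miura [4], who used polar tangential angles, and Yoshizawa [7], who used a shooting method.

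For general $p$, the only earlier proofs of Theorems A and B that I know are those of [3]. The existence of a symmetric minimizer in the full class $M(\psi)$ was known under additional smallness assumptions, by rearrangement ([6] and [3, §4.2]). See [8] for a recent survey.

### What is new

**Theorem A.** The proof in [3, §3] bootstraps the regularity of $w$. It then treats the boundary values, concavity, nondegeneracy, the $BV$ estimate and the case $p>2$ by separate arguments. We keep Euler's substitution, but solve (1) explicitly for $w$. All these properties are then visible in one formula.

**Theorem B.** The proof in [3, §6] uses:

- the direct method and the measure-valued Euler–Lagrange equation;
- Theorem A;
- a conversion to the arclength equation, and its solution by generalized trigonometric functions;
- Miura's monotonicity theorem, which rests on the Tait–Kneser theorem.

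We use none of these. One sharp inequality, with its equality case, gives existence, uniqueness and nonexistence together.

The idea of that inequality comes from spline theory. For $p=2$ and monotonically turning curves, it is the Cauchy–Schwarz bound of Borbély and Johnson [1, §3]. They also optimize such a bound over the extreme tangent direction, and relate its derivative to the length of a straight segment [1, §5]. We prove a version for all $p$, with no sign condition on the curvature, and apply it to the obstacle problem.

**A stronger statement.** A further short argument gives the following result. To my knowledge it is new even for $p=2$.

**Theorem C.**

1. *If $\psi$ is a symmetric cone of height $h<h_*$, then the minimizer in Theorem B is the unique minimizer of $E$ in all of $M(\psi)$.*
2. *If $\psi$ is any obstacle with $\psi(\frac12)\ge h_*$, then $\inf_{M(\psi)}E=c_p^p$, and the infimum is not attained.*

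Part 1 settles the uniqueness problem in the nonsymmetric class mentioned at the end of [4]. Part 2 shows that the upper bound $c_p^p$ is sharp for these obstacles, as expected in [3, §4.1].

Sections 2 and 3 contain the complete proofs of Theorems A and B. Section 4 is needed only for Theorem C. No result from the references is used in any proof.

## 2. Proof of Theorem A

### A formula for $u''$

The function $a=g(u')\in W^{1,p}(0,1)$ is continuous and positive on $[0,1]$. Put
$$t(x)=\int_0^x\frac{dy}{a(y)},\qquad T=t(1),\qquad k(r,\rho)=\frac{\min\{r(T-\rho),\ \rho(T-r)\}}{T}.$$
For $f\in C([0,1])$, the function $\eta(y)=\int_0^1k(t(x),t(y))f(x)\,dx$ vanishes at $0$ and $1$, and
$$a(y)\eta'(y)=\int_y^1f\,dx-\frac1T\int_0^1tf\,dx .$$
Thus $\eta\in V$ and $-(a\eta')'=f$.

The measure $\mu$ has compact support in $(0,1)$, because $u>\psi$ at both endpoints. In particular it is finite. Insert $\eta$ in (1) and use Fubini's theorem. Since $f$ is arbitrary,
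$$w(x)=P(t(x))\quad\text{a.e.},\qquad\text{where}\quad P(r)=\int k(r,t(y))\,d\mu(y).$$
We have $\mu\ne0$, since otherwise $u''=0$, so $u=0\notin M(\psi)$.

By the form of $k$, the function $P$ is concave on $[0,T]$ and positive in $(0,T)$. It is a positive multiple of $r$ near $0$, and of $T-r$ near $T$. With $\gamma=1/(p-1)$ and $Z=(P/p)^\gamma$, the definition of $w$ gives
$$u''=-\frac{Z\circ t}{a}. \tag{2}$$
The right side is continuous on $[0,1]$, negative in $(0,1)$ and zero at the endpoints. This proves the first assertion. It also shows that $a\in C^1([0,1])$.

### The third derivative

The function $Z$ is a positive multiple of $r^\gamma$ near $0$, and of $(T-r)^\gamma$ near $T$. On compact subintervals of $(0,T)$ it is Lipschitz, and $Z'=\gamma ZP'/P$ has bounded variation there, because $P'$ is bounded and monotone. In particular $Z$ is absolutely continuous on $[0,T]$. Hence $u''$ is absolutely continuous on $[0,1]$, and (2) gives
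$$u'''=-\frac{Z'\circ t}{a^2}-\frac{g'(u')\,(u'')^2}{a}. \tag{3}$$

The last term is absolutely continuous, $a$ is positive and $C^1$, and $t$ is a $C^1$ diffeomorphism. So $u'''$ belongs to $L^q$, or to $BV$, exactly when $Z'$ does. This in turn is decided by the behaviour near $r=0$ of
$$r^{\gamma-1}=r^{-(p-2)/(p-1)}.$$
For $p\le2$ this function is bounded and monotone, so $u'''\in BV\subset L^\infty$. For $p>2$ it belongs to $L^q$ exactly when $q<\frac{p-1}{p-2}$.

### Failure of $C^3$ regularity

Let $\psi$ be a symmetric cone. Since $u''<0$, a critical point can touch $\psi$ only at $\frac12$. Thus $\mu$ is a nonzero point mass, and $P'$ jumps at $t(\frac12)$. By (3), $u\notin C^3(0,1)$.

It remains to show that, for every $G$ and $p$, some symmetric cone has a critical point. Define a decreasing function $v:[0,\frac12]\to[0,1]$ by
$$\int_{v(x)}^1g(z)(1-z)^{-1/p}\,dz=\lambda x,$$
where $\lambda>0$ is chosen so that $v(\frac12)=0$. (This is the first integral found in [3, §5].) Then $-g(v)v'=\lambda(1-v)^{1/p}$.

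Let $u\in V$ be the symmetric concave function with $u'=v$ on $[0,\frac12]$. Then $w=p\lambda^{p-1}(1-|u'|)^b$ is continuous and vanishes at $0$ and $1$. Moreover $aw'$ equals $(p-1)\lambda^p$ on $(0,\frac12)$ and $-(p-1)\lambda^p$ on $(\frac12,1)$. Integration by parts gives (1) with $\mu=2(p-1)\lambda^p\delta_{1/2}$. By concavity, $u$ lies above every symmetric cone of height $u(\frac12)$, so it is a critical point for each of them. ∎

## 3. Proof of Theorem B

Fix $X,Y>0$ and put $\phi=\arctan(Y/X)$. An *arc* is a function $u\in W^{2,p}(0,X)$ with
$$u(0)=0,\qquad u(X)\ge Y,\qquad u'(X)=0.$$
Its *top angle* is $\alpha=\max\theta$. The mean of $u'$ is at least $\tan\phi$, while $u'(X)<\tan\phi$. Hence $\phi<\alpha<\frac\pi2$. For $\phi<\alpha\le\frac\pi2$ define
$$\ell(\alpha)=X\sin\alpha-Y\cos\alpha>0,\qquad J(\alpha)=\frac{S(\alpha)^p}{\ell(\alpha)^{p-1}}.$$

**Lemma 1.** *Let $\phi<\alpha<\frac\pi2$. Every arc with top angle $\alpha$ satisfies $E(u)\ge J(\alpha)$. If $J'(\alpha)\le0$, exactly one such arc $u_\alpha$ gives equality. It is concave, and $u_\alpha(X)=Y$.*

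*Proof.* Parametrize the graph by $s\in[0,L]$, and let $s_0$ be the last point at which $\theta=\alpha$. We have $0\le\alpha-\theta<\pi$ and
$$\int_0^L\sin(\alpha-\theta)\,ds=X\sin\alpha-u(X)\cos\alpha\le\ell(\alpha).$$
The chain rule and Hölder's inequality give
$$S(\alpha-\theta(L))=\int_{s_0}^L(-\kappa)\sin^b(\alpha-\theta)\,ds\le\int_0^L|\kappa|\sin^b(\alpha-\theta)\,ds\le E(u)^{1/p}\,\ell(\alpha)^b. \tag{4}$$
Since $\theta(L)=0$ and $bp=p-1$, this says that $E(u)\ge J(\alpha)$.

The second inequality in (4) is an equality exactly when $u(X)=Y$ and $|\kappa|=\lambda\sin^{1/p}(\alpha-\theta)$ a.e., for some constant $\lambda>0$. Given this, the first is an equality exactly when $\theta=\alpha$ on $[0,s_0]$ and $\kappa\le0$ a.e. on $(s_0,L)$. Since $\theta<\alpha$ on $(s_0,L]$, we may separate variables there. So equality means that the graph ends at $(X,Y)$ and consists of two pieces:

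- a segment of direction $\alpha$ and length $s_0\ge0$, starting at the origin;
- a curve on which $\theta$ decreases from $\alpha$ to $0$ according to $\lambda(s-s_0)=\int_0^{\alpha-\theta}\sin^{-1/p}z\,dz$.

Conversely, this recipe defines a curve for any $s_0\ge0$ and $\lambda>0$, since the integral converges. The curve has bounded nonpositive curvature and $0\le\theta\le\alpha<\frac\pi2$. It is therefore the graph of a concave $W^{2,\infty}$ function with final slope $0$.

In the orthonormal basis $(\sin\alpha,-\cos\alpha)$, $(\cos\alpha,\sin\alpha)$, the endpoint of this curve has coordinates
$$\int\sin(\alpha-\theta)\,ds=\frac{S(\alpha)}\lambda,\qquad \int\cos(\alpha-\theta)\,ds=s_0+\frac{\sin^b\alpha}{b\lambda}.$$
The point $(X,Y)$ has coordinates $\ell(\alpha)$ and $\ell'(\alpha)$. The two points coincide exactly when
$$\lambda=\frac S\ell,\qquad s_0=\ell'-\frac{\ell S'}{bS}=-\frac{\ell\,J'}{(p-1)J},$$
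with all functions evaluated at $\alpha$. This determines $\lambda$ and $s_0$, and $s_0\ge0$ exactly when $J'(\alpha)\le0$. ∎

**Lemma 2.** *If $Y/X<2h_*$, then $J$ has a unique minimum point $\alpha_0$ in $(\phi,\frac\pi2]$, and it satisfies $\alpha_0<\frac\pi2$ and $J'(\alpha_0)=0$. If $Y/X\ge2h_*$, then $J'<0$ on $(\phi,\frac\pi2)$.*

*Proof.* We have $J'/J=p\,(S'/S-b\,\ell'/\ell)$ and $\ell/\ell'=\tan(\alpha-\phi)$. So $J'$ has the sign of
$$D(\alpha)=\sin^b\alpha\,\tan(\alpha-\phi)-bS(\alpha).$$
This function is strictly increasing on $[\phi,\frac\pi2]$, because $b<1$ and
$$D'(\alpha)=\sin^b\alpha\,\big(b\cot\alpha\tan(\alpha-\phi)+\sec^2(\alpha-\phi)-b\big)>0.$$
Both claims follow, since $D(\phi)<0$ and $D(\frac\pi2)=\frac XY-\frac1{2h_*}$. ∎

**Proof of Theorem B.** *Part 1.* Take $X=\frac12$ and $Y=h$. The left half of any $u\in M_{\rm sym}(\psi)$ is an arc. By the two lemmas, $E(u)\ge2J(\alpha_0)$, with equality exactly when this half is $u_{\alpha_0}$. The symmetric extension of $u_{\alpha_0}$ belongs to $V$, because its slope at $\frac12$ is zero. It lies above $\psi$ by concavity. Hence it is the unique minimizer.

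*Part 2.* Let $u\in M(\psi)$, and choose $X\in(0,1)$ with $u(X)=\max u=:Y$. After a reflection we may assume $X\le\frac12$. Then $Y/X\ge2h\ge2h_*$, and $u|_{[0,X]}$ is an arc, with top angle $\alpha$, say.

Choose $\beta\in(\alpha,\frac\pi2)$. By Lemma 2, $J'(\beta)<0$ and $J(\beta)<J(\alpha)$. Replace $u$ on $[0,X]$ by $u_\beta$. The new function belongs to $V$, because values and slopes match at $X$. It lies above $\psi$, because $u_\beta-\psi$ is concave on $[0,X]$ and nonnegative at both ends. By Lemma 1, the energy has dropped by at least $J(\alpha)-J(\beta)>0$. So $u$ is not a minimizer. ∎

## 4. Removing the symmetry assumption

Take $X=\frac12$ and $Y=\psi(\frac12)>0$. For $-\frac\pi2<\tau<\phi$ put
$$I(\alpha,\tau)=\frac{S(\alpha-\tau)^p}{\ell(\alpha)^{p-1}},\qquad j(\tau)=\min_{\phi<\alpha\le\pi/2}I(\alpha,\tau).$$
As $\alpha\downarrow\phi$ we have $I\to\infty$, locally uniformly in $\tau$. So the minimum exists and $j$ is locally Lipschitz. Also $j$ is nonincreasing, and $j(\phi-\varepsilon)\le I(\phi+\varepsilon,\phi-\varepsilon)=O(\varepsilon)$. We extend $j$ continuously by setting $j(\tau)=0$ for $\tau\ge\phi$.

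Inequality (4) holds, with the same proof, for any final angle $\theta(L)<\phi$. Applying this to $u$ and to $u(1-\cdot)$ on $[0,\frac12]$, we find that every $u\in M(\psi)$ satisfies
$$E(u)\ge F(\tau):=j(\tau)+j(-\tau),\qquad\text{where }\tau=\arctan u'(\tfrac12). \tag{5}$$

**Lemma 3.** *$F(\tau)>F(0)$ for $0<|\tau|<\frac\pi2$.*

*Proof.* The function $F$ is even and continuous. It is locally Lipschitz on $(-\phi,\phi)$ and nondecreasing on $[\phi,\frac\pi2)$. So it suffices to prove $F'(\tau)>0$ whenever $0<\tau<\phi$ and $j$ is differentiable at $\pm\tau$.

Put $K(\alpha,\tau)=S(\alpha-\tau)\sin^{1/p}(\alpha-\tau)/\ell(\alpha)$. Then
$$\partial_\tau I=-pK^{p-1},\qquad \partial_\alpha I=pK^{p-1}\Big(1-\frac{bK\,\ell'(\alpha)}{\sin(\alpha-\tau)}\Big). \tag{6}$$
Let $\alpha$ and $\beta$ attain the minima $j(\tau)$ and $j(-\tau)$, respectively. Since $I(\alpha,\cdot)$ touches $j$ from above at $\tau$, and $I(\beta,\cdot)$ does so at $-\tau$,
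$$F'(\tau)=p\,\big(K(\beta,-\tau)^{p-1}-K(\alpha,\tau)^{p-1}\big).$$
We must therefore show that $K(\alpha,\tau)<K(\beta,-\tau)$.

We first show that $\alpha\le\beta$. The function
$$\frac{S(r)}{S'(r)}=\int_0^r\Big(\frac{\sin(r-z)}{\sin r}\Big)^b dz=\int_0^r(\cos z-\cot r\,\sin z)^b\,dz$$
is strictly increasing on $(0,\pi)$, so $\log S$ is strictly concave. Hence
$$R(r)=\frac{I(r,-\tau)}{I(r,\tau)}=\Big(\frac{S(r+\tau)}{S(r-\tau)}\Big)^p$$
is strictly decreasing. Minimality gives $R(\beta)\le j(-\tau)/j(\tau)\le R(\alpha)$, so $\alpha\le\beta$.

If $\alpha=\frac\pi2$, then $\beta=\frac\pi2$, and the claim follows from $K(\frac\pi2,\pm\tau)=2S(\frac\pi2\mp\tau)\cos^{1/p}\tau$.

If $\alpha<\frac\pi2$, then $\partial_\alpha I$ vanishes at $(\alpha,\tau)$ and is nonpositive at $(\beta,-\tau)$. By (6) and the addition formula for the sine,
$$bK(\alpha,\tau)=\frac{\sin(\alpha-\tau)}{\ell'(\alpha)}<\frac{\cos\tau}{X\cot\alpha+Y}\le\frac{\cos\tau}{X\cot\beta+Y}\le\frac{\sin(\beta+\tau)}{\ell'(\beta)}\le bK(\beta,-\tau).$$
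This proves the lemma. ∎

**Proof of Theorem C.** *Part 1.* By (5) and Lemma 3, every $u\in M(\psi)$ has $E(u)\ge F(0)=2J(\alpha_0)$, and equality forces $u'(\frac12)=0$. In that case $u$ and $u(1-\cdot)$ both restrict to arcs on $[0,\frac12]$. By Lemmas 1 and 2, equality holds exactly when both arcs are $u_{\alpha_0}$.

*Part 2.* By Lemma 2, $F(0)=2J(\frac\pi2)=c_p^p$. Let $u\in M(\psi)$. If $u'(\frac12)\neq0$, then $E(u)>c_p^p$ by (5) and Lemma 3. If $u'(\frac12)=0$, both halves give arcs with top angle less than $\frac\pi2$, so $E(u)>c_p^p$ by Lemmas 1 and 2.

For the upper bound, keep $X=\frac12$ and choose a new $Y\ge h_*$ so large that $\psi(x)\le Y(1-|2x-1|)$ on $[0,1]$. This is possible because $\psi<0$ near the endpoints. The symmetric extensions of the corresponding concave arcs $u_\beta$ belong to $M(\psi)$. Their energies $2J(\beta)$ tend to $c_p^p$ as $\beta\uparrow\frac\pi2$. ∎
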